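\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\cost}{\mathscr{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cc}{\curvearrowright}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Inner amenable groups have fixed price one]{A short proof that inner amenable groups\\ have fixed price one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob proved that inner amenable groups have fixed price $1$, and that a countable group $G$ has cost $1$ if it has a $wq$-normal subgroup $H$ whose conjugation action on $G$ preserves an atomless mean. We prove both statements by one short argument, which gives fixed price in the second statement as well. The proof uses no structure theorem for inner amenable groups and assumes no earlier theorem about cost. It combines a gluing lemma with a counting argument of Slutsky, which is included in full.
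\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Inner amenability}
A {\bf mean} on a set is a finitely additive probability measure defined on all of its subsets. It is {\bf atomless} if finite sets have measure zero. The study of groups carrying an atomless mean invariant under conjugation, the {\bf inner amenable} groups, began with Effros \cite{Ef75}. As in \cite{TD}, for a subgroup $H\leq G$ we call {\bf the pair $(G,H)$ inner amenable} if some atomless mean on $G$ is invariant under conjugation by $H$.

We also need Popa's weak forms of normality \cite{Po06}. A subgroup $H$ of a group $M$ is {\bf $q$-normal} in $M$ if $M$ is generated by the elements $g$ for which $gHg^{-1}\cap H$ is infinite. It is {\bf $wq$-normal} in $M$ if there is an increasing transfinite sequence of subgroups $(H_\alpha)_{\alpha\leq\lambda}$, starting at $H$ and ending at $M$, in which $\bigcup_{\beta<\alpha}H_\beta$ is $q$-normal in $H_\alpha$ whenever $0<\alpha\leq\lambda$. Infinite normal subgroups are the basic examples.

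\subsection{The cost of inner amenable groups}
The cost of a free probability measure preserving (p.m.p.) action, introduced by Levitt \cite{Le95} and developed by Gaboriau \cite{Ga00}, is the infimal number of edges per point needed to connect the orbits. A countable group has {\bf cost $1$} if the infimum of the costs of its free p.m.p.\ actions is $1$, and {\bf fixed price $1$} if all of these actions have cost $1$.

\begin{maintheorem}\label{thm:main}
Let $H$ be a $wq$-normal subgroup of a countable group $G$, and assume that the pair $(G,H)$ is inner amenable. Then $G$ has fixed price $1$. In particular, taking $H=G$, every countable inner amenable group has fixed price $1$.
\end{maintheorem}

This contains both parts of Tucker-Drob's theorem \cite[Theorem 5]{TD}, which asserts cost $1$ for general $H$ and fixed price $1$ for $H=G$.

\begin{remark}
Tucker-Drob observed that fixed price for general $H$ is equivalent to fixed price for direct products of infinite groups. The latter has since been proved by Khezeli \cite{Kh25}; see also \cite{BB25,Sl26}. So the statement of Theorem \ref{thm:main} follows from known results, and our contribution is the proof.
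\end{remark}

\subsection{The method and earlier work}
The proof in \cite{TD} rests on two structure theorems: nonamenable subgroups are $wq$-normal (Theorem 8 there), and centralizers obey a trichotomy (Theorem 9, with a separate version for pairs). The alternatives are then treated using the Ornstein--Weiss theorem \cite{OW80}, an estimate for groups with a large finite normal subgroup, and Gaboriau's theorem on commuting subgroups. Infinite generation is handled by the theory of pseudocost. Khezeli's theorem disposes of the third alternative but leaves the other two in place. The extension to groupoids by Tucker-Drob and Wr\'obel \cite{TW20} quotes \cite{TD} for the case of groups.

None of these results is used below. We fix an action and attach to each subgroup $K\leq G$ a number $\delta(K)$, monotone in $K$, such that the cost of the action is at most $1+\delta(G)$. There are three steps.
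\begin{enumerate}
\item Subgroups with a large intersection can be glued at a small loss in $\delta$ (\S\ref{sec:collapse}).
\item $\delta$ vanishes on amenable subgroups and on subgroups with infinite centralizer (\S\ref{sec:products}).
\item If $H$ is nonamenable, then the elements with nonamenable centralizer in $H$ generate an infinite subgroup normalized by $H$. Any finitely many of these elements lie in subgroups which have infinite centralizers and share a large finite set. So $\delta$ vanishes on this subgroup, and hence on $H$ and on $G$ (\S\ref{sec:means}).
\end{enumerate}
The last step is the new one. It never asks whether the subgroups it produces are finite, amenable or nonamenable, which is why no trichotomy appears. The only theorem assumed, beyond basic facts about amenability and Borel sets, is F{\o}lner's criterion.

Several ingredients are borrowed. Step (1) adapts arguments of Gaboriau and Furman \cite[VI.24]{Ga00}. The monotonicity and gluing properties of $\delta$ are modelled on those of Hayes's $1$-bounded entropy in the presence \cite{Ha18}, which is applied to a normal subgroup of an inner amenable group in \cite{HK26}. The criterion in step (2), and the two families of sets used to verify it, are due to Slutsky \cite{Sl26}. We run his construction directly in the given action, which avoids his appeal to the Ab\'ert--Weiss theorem \cite{AW13}. In step (3), Lemma \ref{lem:centralizer} is classical. Its repeated application along a sequence of elements, and the subgroup just described, both occur in \cite[\S\S 4.1--4.2]{TD}.

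\setcounter{tocdepth}{1}
\tableofcontents

\section{Collapsing subgroups}\label{sec:collapse}

Throughout, $G$ is a countably infinite group and $G\cc(X,\mu)$ is a free p.m.p.\ action on a standard probability space. After removing an invariant null set, the action is Borel and free at every point. We use the convention $1/\infty=0$.

\subsection{Graphings}
A {\bf graphing} is a Borel set $\Phi\subseteq\{(x,gx): x\in X,\ g\in G\}$, and its {\bf cost} is
\[
\cost(\Phi)=\sum_{g\in G}\mu(\{x:(x,gx)\in\Phi\}).
\]
Write $x\sim_\Phi y$ if $x$ and $y$ lie in the same connected component of $\Phi$, viewed as an undirected graph. The cost $\cost(G\cc X)$ of the action is the infimum of $\cost(\Phi)$ over the graphings whose components are almost everywhere the orbits.

A Borel map $\pi:X\to X$ is {\bf inner} if $\pi(x)\in Gx$ for all $x$. For inner maps $\pi,\pi'$ and a Borel set $Z\subseteq X$, put $E(\pi,\pi',Z)=\{(\pi(z),\pi'(z)):z\in Z\}$. Splitting $Z$ into countably many pieces on which $\pi$ and $\pi'$ agree with elements of $G$ shows that this is a graphing and that
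\begin{equation}\label{eq:edges}
\cost(E(\pi,\pi',Z))\leq\mu(Z).
\end{equation}

The following facts are standard; see \cite{KST99}.

\begin{lemma}\label{lem:markers}\leavevmode
\begin{enumerate}
\item[(i)] For each finite $W\subseteq G$ there is a Borel coloring $c$ of $X$ by countably many colors such that $c(wx)\neq c(x)$ for all $x\in X$ and $w\in W\setminus\{1\}$.
\item[(ii)] If a subgroup $D\leq G$ has at least $n$ elements, then some Borel set $Z$ with $\mu(Z)\leq 1/n$ meets every $D$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $X$ as a Borel subset of $2^{\mathbb N}$. Let $c(x)$ be the shortest prefix of $x$ which is not a prefix of any $wx$ with $w\in W\setminus\{1\}$.

(ii) Choose $B\subseteq D$ with $|B|=n$ and apply (i) to $W=B^{-1}B$. Go through the colors in turn, adding to $Z$ each $x$ of the current color for which $Wx$ contains no point added earlier. Then $Z$ meets every set $Wx$, and the $n$ sets $bZ$, $b\in B$, are disjoint.
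\end{proof}

\subsection{The invariant $\delta$}

\begin{definition}
Let $\pi$ be an inner map and $\Phi$ a graphing. The pair $(\pi,\Phi)$ {\bf collapses} $g\in G$ if $\pi(gx)\sim_\Phi\pi(x)$ for every $x\in X$. The elements that it collapses form a subgroup. For $K\leq G$ define
\[
\delta(K)=\inf\{\cost(\Phi): \text{for some inner $\pi$, the pair $(\pi,\Phi)$ collapses every element of $K$}\}.
\]
\end{definition}

The map and the graphing may use all of $G$, so $K\leq K'$ implies $\delta(K)\leq\delta(K')$.

\begin{lemma}\label{lem:cost}
$1\leq\cost(G\cc X)\leq 1+\delta(G)$.
\end{lemma}

\begin{proof}
If $(\pi,\Phi)$ collapses $G$, then $\Phi\cup E(\mathrm{id},\pi,X)$ connects every orbit, which gives the upper bound. For Levitt's lower bound, let $\Phi$ connect almost every orbit, and let $Z$ meet every orbit with $\mu(Z)\leq 1/n$. Assign to almost every $x\notin Z$, in a Borel way, an edge of $\Phi$ joining $x$ to a point closer to $Z$. Different points receive different edges, so $\cost(\Phi)\geq 1-1/n$.
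\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $K,K'\leq G$ and $g\in G$.
\begin{enumerate}
\item[(i)] $\delta(\langle K,K'\rangle)\leq\delta(K)+\delta(K')+1/|K\cap K'|$.
\item[(ii)] $\delta(\langle K,g\rangle)\leq\delta(K)+1/|K\cap g^{-1}Kg|$.
\item[(iii)] If $\delta$ vanishes on all finitely generated subgroups of $K$, then $\delta(K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(\pi,\Phi)$ and $(\pi',\Phi')$ both collapse a subgroup $D$, and that $Z$ meets every $D$-orbit. Put $\Psi=\Phi\cup\Phi'\cup E(\pi,\pi',Z)$. Choosing $z\in Dx\cap Z$, we get
\begin{equation}\label{eq:glue}
\pi(x)\sim_\Psi\pi(z)\sim_\Psi\pi'(z)\sim_\Psi\pi'(x)\qquad\text{for every }x\in X.
\end{equation}
By \eqref{eq:edges} and Lemma \ref{lem:markers}(ii), the added edges can be made to cost at most $1/n$, for any integer $1\leq n\leq|D|$. Each part is an instance of this.

(i) Let $(\pi,\Phi)$ collapse $K$, let $(\pi',\Phi')$ collapse $K'$, and take $D=K\cap K'$. By \eqref{eq:glue}, the pair $(\pi,\Psi)$ collapses both $K$ and $K'$.

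(ii) Let $(\pi,\Phi)$ collapse $K$. Take $\pi'(x)=\pi(gx)$, $\Phi'=\Phi$ and $D=K\cap g^{-1}Kg$. The pair $(\pi',\Phi)$ collapses $g^{-1}Kg$, and \eqref{eq:glue} says that $(\pi,\Psi)$ collapses $g$.

(iii) We may assume that $K$ is infinite. Given $\epsilon>0$, write $K$ as the union of finitely generated subgroups $K_1\leq K_2\leq\cdots$ with $|K_i|\geq 2^i/\epsilon$. Let $(\pi_i,\Phi_i)$ collapse $K_i$, with $\cost(\Phi_i)\leq 2^{-i}\epsilon$. For every $i$, join $\pi_i$ to $\pi_{i+1}$ as above, using $D=K_i$. The union $\Psi$ of the resulting graphings has cost at most $2\epsilon$, and $\pi_1(x)\sim_\Psi\pi_i(x)$ for all $i$ and $x$. Hence $(\pi_1,\Psi)$ collapses $K$.
\end{proof}

\begin{corollary}\label{cor:wq}
If $\delta(K)=0$ and $K$ is $wq$-normal in $M\leq G$, then $\delta(M)=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:glue}(iii) and Zorn's lemma, $K$ lies in a subgroup $P\leq G$ which is maximal subject to $\delta(P)=0$. By Lemma \ref{lem:glue}(ii), $P$ contains every $g$ for which $gPg^{-1}\cap P$ is infinite. By transfinite induction it contains every term of a sequence witnessing $wq$-normality. Thus $M\leq P$.
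\end{proof}

\section{Small product sets}\label{sec:products}

The arguments of this section are those of Slutsky \cite[\S 2]{Sl26}, adapted to $\delta$.

\subsection{Slutsky's criterion}

\begin{lemma}\label{lem:criterion}
Let $S\subseteq G$ be finite with $1\in S$. If $\inf_F|FSF^{-1}|/|F|^2=0$, where $F$ ranges over the nonempty finite subsets of $G$, then $\delta(\langle S\rangle)=0$.
\end{lemma}

\begin{proof}
Fix $F$ and $0<t\leq|F|$. Put $W=FSF^{-1}$ and color $X$ as in Lemma \ref{lem:markers}(i). Keep each color independently with probability $p=t/|F|$. Let $Y$ be the set of points whose color is kept, and let $U=\{x:Fx\cap Y=\emptyset\}$. For $x\notin U$ let $\pi(x)$ be the first point of $Fx\cap Y$, in a fixed ordering of $F$. For $x\in U$ let $\pi(x)=x$.

Let $\Phi$ consist of the pairs $(\pi(x),\pi(sx))$, with $x\in X$ and $s\in S$, which are not loops. Then $(\pi,\Phi)$ collapses $\langle S\rangle$. By \eqref{eq:edges}, the pairs with $x\in U$ or $sx\in U$ cost at most $2|S|\mu(U)$. Every other pair has the form $(y,wy)$ with $y,wy\in Y$ and $w\in W\setminus\{1\}$. Therefore
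\[
\delta(\langle S\rangle)\leq\sum_{w\in W\setminus\{1\}}\mu(Y\cap w^{-1}Y)+2|S|\mu(U).
\]
The points $y$ and $wy$ have different colors. So do any two points of $Fx$, since $FF^{-1}\subseteq W$. Taking expectations gives
\[
\delta(\langle S\rangle)\leq p^2|W|+2|S|(1-p)^{|F|}\leq t^2\,\frac{|FSF^{-1}|}{|F|^2}+2|S|e^{-t}.
\]
Now fix $t$ and let the ratio tend to $0$. The condition $t\leq|F|$ eventually holds, because the ratio is at least $1/|F|$. Finally, let $t\to\infty$.
\end{proof}

\subsection{Amenable subgroups and infinite centralizers}

\begin{proposition}\label{prop:zero}
Let $K\leq G$. If $K$ is amenable, or if $C_G(K)$ is infinite, then $\delta(K)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:glue}(iii) we may assume that $K$ is generated by a finite symmetric set $S\ni1$. We may also assume that $K$ is infinite: otherwise take $\Phi=\emptyset$ and let $\pi(x)$ be the least point of $Kx$ in a Borel linear order on $X$.

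Suppose that $K$ is amenable, and choose $D\subseteq K$ with $|D|=n$. F{\o}lner's criterion gives a nonempty finite $F\subseteq K$ with $|FSD|\leq2|F|$. Each element $asb^{-1}$ of $FSF^{-1}$ can be written as $uv^{-1}$ with $u,v\in FSD$ in at least $n$ ways, namely $(asd)(bd)^{-1}$ for $d\in D$. Hence $|FSF^{-1}|\leq4|F|^2/n$, and Lemma \ref{lem:criterion} applies.

Suppose now that $C_G(K)$ is infinite. If it has an infinite amenable subgroup $A$, then $A$ is normal in $AK$, so $\delta(K)\leq\delta(AK)=0$ by the amenable case and Corollary \ref{cor:wq}. If not, then $C_G(K)$ is not locally finite, so it has an infinite subgroup $L$ generated by a finite symmetric set $T\ni1$. Moreover, the abelian group $K\cap L$ is finite.

List $K=\{k_1,k_2,\dots\}$ and $L=\{l_1,l_2,\dots\}$ without repetition, in order of nondecreasing word length. If $k_i$ has length $r$, then all shorter elements precede it, so $|S^r|\leq|S|\,i$. Consequently, for $s\in S$, the element $k_isk_{i'}^{-1}$ lies in a ball of size at most $|S|^3ii'$. Balls are initial segments of the list, so its index is at most $|S|^3ii'$. Likewise, the index of $l_jl_{j'}^{-1}$ is at most $|T|^3jj'$. Since $K$ and $L$ commute, the sets
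\[
F_N=\{k_il_j: ij\leq N\}\qquad\text{satisfy}\qquad F_NSF_N^{-1}\subseteq F_{CN^2},\quad\text{where }C=|S|^3|T|^3.
\]
The number of pairs $(i,j)$ with $ij\leq N$ is $\sum_{i\leq N}\lfloor N/i\rfloor\sim N\log N$, and the multiplication map on $K\times L$ is $|K\cap L|$-to-one. Hence
\[
\frac{|F_NSF_N^{-1}|}{|F_N|^2}=O\Big(\frac{N^2\log N}{(N\log N)^2}\Big)\longrightarrow0,
\]
and Lemma \ref{lem:criterion} applies again.
\end{proof}

\section{Conjugation invariant means}\label{sec:means}

\subsection{Centralizers}
For $L\leq G$, write $C_L(g_1,\dots,g_n)$ for the group of elements of $L$ that commute with each of $g_1,\dots,g_n$.

\begin{lemma}\label{lem:centralizer}
Let $L\leq G$ be nonamenable, and let $\m$ be a mean on $G$ which is invariant under conjugation by $L$. Then $\Omega=\{g\in G: C_L(g)\text{ is amenable}\}$ satisfies $\m(\Omega)=0$.
\end{lemma}

\begin{proof}
The set $\Omega$ is invariant under conjugation by $L$. In each of its orbits choose a point $g$, together with a left invariant mean $\nu_g$ on $C_L(g)$, regarded as a mean on $L$. The rule $\nu_{lgl^{-1}}=l\nu_g$ is well defined and extends this choice equivariantly to $\Omega$. Then $A\mapsto\int_\Omega\nu_g(A)\,d\m(g)$ is a left invariant finitely additive measure on $L$ of total mass $\m(\Omega)$. As $L$ is nonamenable, this mass is zero.
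\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\m$ be an atomless mean on $G$ which is invariant under conjugation by $H$. In particular $G$ is infinite. Fix a free p.m.p.\ action of $G$. By Lemma \ref{lem:cost} and Corollary \ref{cor:wq}, it suffices to show that $\delta(H)=0$. Proposition \ref{prop:zero} gives this if $H$ is amenable, so assume that it is not, and put
\[
\Sigma=\{g\in G: C_H(g)\text{ is nonamenable}\},\qquad K=\langle\Sigma\rangle.
\]
The group $K$ is normalized by $H$. It is infinite because $\m(\Sigma)=1$ by Lemma \ref{lem:centralizer}.

Let $g_1,\dots,g_r\in\Sigma$ and $n\geq1$. Choose distinct elements $d_1,\dots,d_n\in G$, one at a time, so that after the $j$th choice each of the $r$ groups $C_H(g_i,d_1,\dots,d_j)$ is still nonamenable. This is possible because, by Lemma \ref{lem:centralizer}, each step excludes only finitely many $\m$-null sets.

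The groups $K_i=\langle g_i,d_1,\dots,d_n\rangle$ have infinite centralizers, so $\delta(K_i)=0$ by Proposition \ref{prop:zero}. They have at least $n$ elements in common, so $r-1$ applications of Lemma \ref{lem:glue}(i) give
\[
\delta(\langle g_1,\dots,g_r\rangle)\leq\delta(\langle K_1,\dots,K_r\rangle)\leq\frac{r-1}{n}.
\]
Letting $n\to\infty$, we see that $\delta$ vanishes on every finitely generated subgroup of $K$. Thus $\delta(K)=0$ by Lemma \ref{lem:glue}(iii). Since $K$ is an infinite normal subgroup of $HK$, Corollary \ref{cor:wq} yields $\delta(H)\leq\delta(HK)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW13} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

\bibitem{BB25} E. Bevilacqua and L. Bowen, \emph{Metric criteria for fixed price of countable groups}, arXiv:2510.05459 (2025).

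\bibitem{Ef75} E. G. Effros, \emph{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem{Ga00} D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000), 41--98.

\bibitem{Ha18} B. Hayes, \emph{1-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. IMRN (2018), no. 1, 57--137.

\bibitem{HK26} B. Hayes and S. Kunnawalkam Elayavalli, \emph{Strongly 1-bounded inner amenable groups}, arXiv:2603.14359 (2026).

\bibitem{KST99} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Kh25} A. Khezeli, \emph{Products of infinite countable groups have fixed price one}, arXiv:2509.08325 (2025).

\bibitem{Le95} G. Levitt, \emph{On the cost of generating an equivalence relation}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 1173--1181.

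\bibitem{OW80} D. S. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem{Po06} S. Popa, \emph{Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions}, J. Inst. Math. Jussieu \textbf{5} (2006), 309--332.

\bibitem{Sl26} R. Slutsky, \emph{A product-neighbourhood criterion for fixed price one}, arXiv:2607.20273 (2026).

\bibitem{TD} R. D. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, Duke Math. J. \textbf{169} (2020), 2571--2628. Numbering refers to the 2014 preprint, arXiv:1407.7474.

\bibitem{TW20} R. Tucker-Drob and K. Wr\'obel, \emph{Cost of inner amenable groupoids}, arXiv:2009.11108 (2020).

\end{thebibliography}

\end{document}
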